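\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{prob}[thm]{Problem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Normalizers of Borel subgroups]
{Normalizers of Borel subgroups in the automorphism groups of affine spaces}
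\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a connected affine algebraic group, a Borel subgroup is its own
normalizer and is a maximal solvable subgroup. We prove that either
statement holds for the ind-group $\Aut(\A^n_\CC)$ if and only if
$n\le 2$, and we measure the failure in higher dimensions. For $n=3$,
every Borel subgroup $B$ has finite index in its normalizer $N(B)$, and
every index occurs. For $n\ge 5$ the group $N(B)/B$ can contain a
non-abelian free group, and for $n\ge 6$ it need not be finitely
generated. Every finite group arises as $N(B)/B$ when $n$ is large.
\end{abstract}

\subjclass[2020]{Primary 14R10, 14J50; Secondary 14R20, 13N15}
\keywords{Affine space, automorphism group, Borel subgroup, normalizer,
maximal solvable subgroup, locally nilpotent derivation}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

We work over $\CC$. Let $X$ be an irreducible affine variety. A
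\emph{Borel subgroup} of the ind-group $\Aut(X)$ is a subgroup which is
maximal among the connected solvable ones. Given such a subgroup $B$, we
write $N(B)$ for its normalizer in $\Aut(X)$ and put
\[W(B)=N(B)/B.\]
By theorems of Borel and Chevalley, a Borel subgroup $B$ of a connected
affine algebraic group has the following two properties, see
\cite[Section~23.1]{Hum75}:
\begin{itemize}
\item[(N)] $B$ is equal to its normalizer;
\item[(M)] no solvable subgroup, connected or not, contains $B$ properly.
\end{itemize}
The ind-group $\Aut(\A^n)$ is connected, so one may ask whether its Borel
subgroups satisfy (N) and (M).

The known cases point to an affirmative answer. Furter and Poloni proved
(M) for the group of triangular automorphisms in every dimension
\cite[Proposition~3.4]{FP18}. For $n=2$, all Borel subgroups are conjugate
to the triangular one, see \cite{BEE16} and
\cite[Proposition~6.24]{CKRvS26}. Arzhantsev and Zaidenberg established
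(N) and (M) for the cyclic quotients of the plane \cite{AZ25}. Property (M)
underlies the abstract characterizations of Borel subgroups in
\cite{BEE16} and \cite{AZ25}.

For $n\ge 3$ there are Borel subgroups which are not conjugate to the
triangular group \cite[Corollary~1.5]{RUvS24}. Cantat, Kraft, Regeta and
van Santen showed that each Borel subgroup is a semidirect product of a
torus and a nested unipotent group \cite{CKRvS26}. Chitayat, Daigle and
Regeta proved that it is determined by its unipotent part \cite{CDR26}.
To our knowledge, the validity of (N) and (M) for these subgroups has
remained undecided. Our first theorem settles this in all dimensions.

\begin{thm}\label{thm:A}
The following conditions on $n\ge 1$ are equivalent:
\begin{enumerate}
\item[$(i)$] every Borel subgroup of $\Aut(\A^n)$ satisfies {\rm (N)};
\item[$(ii)$] every Borel subgroup of $\Aut(\A^n)$ satisfies {\rm (M)};
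\item[$(iii)$] $n\le 2$.
\end{enumerate}
\end{thm}

In dimension three, both properties survive up to finite index. No
classification of the additive group actions on $\A^3$ is needed for this.

\begin{thm}\label{thm:B}
The group $W(B)$ is finite for every Borel subgroup $B$ of $\Aut(\A^3)$.
\end{thm}

From dimension five on, even this weaker statement is false.

\begin{thm}\label{thm:C}
Each of the following groups is isomorphic to $W(B)$ for some Borel
subgroup $B$ of $\Aut(\A^n)$:
\begin{enumerate}
\item[$(a)$] any finite cyclic group, for every $n\ge 3$;
\item[$(b)$] any given finite group, for all sufficiently large $n$;
\item[$(c)$] $(\ZZ/2\ZZ)^2\rtimes\PGL(2,\ZZ)$, for every $n\ge 5$;
\item[$(d)$] a certain countable virtually free group which is not
finitely generated, for every $n\ge 6$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:D}
For $n\ge 5$, the group $\Aut(\A^n)$ has a Borel subgroup which lies in
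infinitely many pairwise non-conjugate maximal solvable subgroups.
\end{cor}

We do not know whether $W(B)$ can be infinite for $n=4$.

The paper is organized as follows. In Section~\ref{sec:prelim} we recall
what we need about connected groups of automorphisms, and we check that
(N) and (M) are equivalent. In Section~\ref{sec:replicas} we show that a
connected solvable group containing all the automorphisms $\exp(fD)$,
where $D$ is a locally nilpotent derivation and $f\in\ker D$, preserves
$\ker D$. Applying this twice, we obtain in Section~\ref{sec:family} the
following source of examples.

\begin{thm}\label{thm:E}
Let $h\in R=\CC[z_1,\ldots,z_m]$ be non-constant, and suppose that the
group
\[\Gamma_h=\{\gamma\in\Aut(R)\mid\gamma(h)\in\CC^*h\}\]
is at most countable. Then $\Aut(\A^{m+2})$ has a Borel subgroup $B_h$
such that $N(B_h)=B_h\rtimes\Gamma_h$.
\end{thm}

In Section~\ref{sec:examples} we compute $\Gamma_h$ for suitable $h$ and
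deduce Theorems~\ref{thm:A} and~\ref{thm:C} and Corollary~\ref{cor:D}.
Section~\ref{sec:three} is devoted to Theorem~\ref{thm:B}. Its proof
combines a uniform bound for lifting automorphisms from the quotient of
$\A^3$ by an additive group action with the description, due to Blanc and
Stampfli \cite{BS15}, of the automorphisms of the plane preserving a curve.

\section{Preliminaries on ind-groups}\label{sec:prelim}

\subsection{Connected subgroups}
Our references are \cite{FK18} and \cite[Sections~1 and~2]{CKRvS26}. Let
$A=\mathcal{O}(X)$. We identify $\Aut(X)$ with the group $\Aut(A)$ of
$\CC$-algebra automorphisms via $g\mapsto(g^{-1})^*$.

\begin{defi}
A \emph{family} in a subgroup $H\subset\Aut(X)$ is a map $S\to H$, where
$S$ is an irreducible variety, such that the induced map $S\times X\to X$
is a morphism. We let $H^0$ be the union of the images of those families
in $H$ which pass through the identity. It is a normal subgroup of $H$.
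We call $H$ \emph{connected} if $H=H^0$. The group $H^0$ is always
connected.
\end{defi}

\begin{rems}\label{rem:conn} $\,$

1. For closed subgroups this notion agrees with connectedness in the
ind-topology, see \cite[Proposition~2.2.1]{FK18}. Passing to the closure
preserves solvability and topological connectedness. So both notions lead
to the same Borel subgroups.

2. Products and commutators of families are families. Hence the derived
subgroup of a connected group is connected.

3. A non-constant family has uncountably many members. Thus every family
in an at most countable subgroup is constant.

4. Let a connected group $H$ preserve a finitely generated subalgebra
$C\subset A$. Then the image of $H$ in $\Aut(C)$ is connected. Indeed, the
homomorphism $A\to\mathcal{O}(S)\otimes A$ defined by a family in $H$ maps
$C$ into $\mathcal{O}(S)\otimes C$, as one checks at the points of $S$.
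\end{rems}

\subsection{Solvable subgroups containing a Borel subgroup}

\begin{lem}\label{lem:over}
Let $B$ be a Borel subgroup of $\Aut(X)$.
\begin{enumerate}
\item[$(a)$] The assignment $S\mapsto S/B$ is an inclusion preserving
bijection between the solvable subgroups of $\Aut(X)$ containing $B$ and
the solvable subgroups of $W(B)$.
\item[$(b)$] Two solvable subgroups containing $B$ are conjugate in
$\Aut(X)$ if and only if their images are conjugate in $W(B)$.
\item[$(c)$] $B$ satisfies {\rm (M)} if and only if it satisfies {\rm (N)}.
\end{enumerate}
\end{lem}

\begin{proof}
If $S\supset B$ is solvable, then $S^0$ is a connected solvable group
containing $B$. So $S^0=B$ and $S\subset N(B)$. Conversely, the preimage
in $N(B)$ of a solvable subgroup of $W(B)$ is solvable. This gives (a). An
element conjugating $S$ to $S'$ conjugates $S^0=B$ to $(S')^0=B$, whence
(b). Statement (c) follows from (a), since a nontrivial group has a
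nontrivial cyclic subgroup.
\end{proof}

\subsection{Locally nilpotent derivations}
We use the following standard facts, see \cite[Chapter~1]{Fre17}. Let
$D\neq0$ be a locally nilpotent derivation of $A$ with kernel $C$. There
exists $y\in A$ with $s=D(y)\in C\setminus\{0\}$. For any such $y$, the
ring $A[1/s]=C[1/s][y]$ is a polynomial ring over $C[1/s]$, and
$D=s\,\partial_y$. In particular, the kernel of $D$ in $\Frac A$ is
$\Frac C$. For $f\in C$, the derivation $fD$ is again locally nilpotent;
it is called a \emph{replica} of $D$. The automorphism $\exp(fD)$ fixes
$C$ and sends $y$ to $y+sf$. If $f\ne 0$, its ring of invariants is $C$.

\section{Solvable groups containing all replicas}\label{sec:replicas}

As in the proof of the Lie--Kolchin theorem, and in its analogues in
\cite{AZ25} and \cite{CKRvS26}, we examine the last nontrivial term of the
derived series. Compare also the kernel sequences studied in \cite{CDR26}.

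\begin{prop}\label{prop:replicas}
Let $A$ be an affine domain and $D\ne0$ a locally nilpotent derivation of
$A$ with kernel $C$. Let $H\subset\Aut(A)$ be a connected solvable
subgroup which contains $\exp(fD)$ for all $f\in C$. Then $H$ preserves
$C$.
\end{prop}

\begin{proof}
Let $M$ be the last nontrivial term of the derived series of $H$. It is
connected, commutative, and normal in $H$. Consider a non-constant family
$g$ in $M$ parametrized by a smooth curve and equal to the identity at a
point with local parameter $t$. Such families exist, because any two
points of an irreducible variety lie on an irreducible curve. Expanding in
$t$, we find an integer $r\ge1$ and a nonzero derivation $\delta$ of $A$
with
\[g_t(a)\equiv a+t^r\delta(a)\pmod{t^{r+1}}\qquad\text{for all }a\in A.\]
Let $\fm\neq0$ be the linear span of all derivations obtained in this way.

\medskip

\noindent{\bf Claim 1.} \emph{The space $\fm$ is stable under conjugation
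by $H$. Moreover, $[\fm,\fm]=0$, and $[fD,\fm]\subset\fm$ for all
$f\in C$.}

\medskip

\noindent\emph{Proof of Claim 1.}
For $\varphi\in H$, the family $\varphi g_t\varphi^{-1}$ lies in $M$ and
yields the derivation $\varphi\delta\varphi^{-1}$. So $\fm$ is stable
under $H$, and $M$ acts on it trivially. Thus $g_t\eta=\eta g_t$ for all
$\eta\in\fm$, and the coefficient of $t^r$ gives $[\delta,\eta]=0$.

Put $E=fD$. Since $A$ is finitely generated, $\ad E$ is locally nilpotent
on $\Der(A)$. For $\eta\in\fm$, the expression
\[\exp(\lambda E)\,\eta\,\exp(-\lambda E)
=\sum_{j\ge0}\frac{\lambda^j}{j!}(\ad E)^j\eta\]
is a polynomial in $\lambda\in\CC$ with values in $\fm$. Its coefficient
$[E,\eta]$ therefore lies in $\fm$. \qed

\medskip

\noindent{\bf Claim 2.} \emph{The space $\fm$ contains a derivation
$\delta=uD$ with $0\ne u\in\Frac C$.}

\medskip

\noindent\emph{Proof of Claim 2.}
The operator $\ad D$ is locally nilpotent on $\fm$, so there is a nonzero
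$\delta\in\fm$ commuting with $D$. Then $\delta(C)\subset C$. For $f\in C$
we have $[\delta,fD]=\delta(f)D\in\fm$, and hence
\[0=[\delta,\delta(f)D]=\delta^2(f)D.\]
So $\delta^2$ vanishes on $C$. From $\delta^2(f^2)=2\delta(f)^2$ we get
$\delta|_C=0$. Consequently $\delta=uD$ with $u\in\Frac A$. Finally,
$[D,\delta]=0$ means that $D(u)=0$. \qed

\medskip

Now let $\eta\in\fm$ be arbitrary, and put $v=1/u$. Since $\eta$ commutes
with $\delta$, for $f\in C$ we have
$[\eta,fD]=[\eta,vf\delta]=\eta(vf)\delta$. This derivation lies in $\fm$,
so it commutes with $\eta$. Thus $\eta^2(vf)=0$ for all $f\in C$, and
\[2v\,\eta(f)^2=\eta^2(vf^2)-2f\,\eta^2(vf)+f^2\eta^2(v)=0.\]
Therefore every element of $\fm$ vanishes on $C$. As $\ker\delta=C$, the
common kernel of $\fm$ in $A$ equals $C$. By Claim~1, it is stable under
$H$.
\end{proof}

\section{A family of Borel subgroups}\label{sec:family}

\subsection{Generalities}

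\begin{nota}
Let $R=\CC[z_1,\ldots,z_m]$, $K=\Frac R$ and $A=R[x,y]$. Fix
$h\in R\setminus\CC$, not necessarily square-free, and set
\[P=hx+y^2,\qquad C=R[P],\qquad D=h\,\partial_y-2y\,\partial_x.\]
The derivation $D$ is locally nilpotent, $D(P)=0$ and $D(y)=h$. We let
\[N_h=\{\varphi\in\Aut(A)\mid\varphi(R)=R,\ \varphi(C)=C\},\qquad
B_h=\{\varphi\in N_h\mid\varphi|_R=\id\}.\]
\end{nota}

These derivations are classical: for $m=1$ and $h=z_1$, the automorphism
$\exp(PD)$ is that of Nagata, see \cite{Bas84}. Borel subgroups of the
group of automorphisms of $\A^3$ fixing a coordinate were considered in
\cite[Corollary~3.22]{FP18}.

We have $K[x,y]=K[P,y]$. The polynomials $P^iy^\epsilon$, where $i\ge0$
and $\epsilon\in\{0,1\}$, are monic in $y$ of degrees $2i+\epsilon$. So
they form a basis of $A$ over $R[x]$ and of $K[x,y]$ over $K[x]$. It
follows that
\begin{equation}\label{eq:int}
A\cap\bigl(K[P]\oplus K[P]y\bigr)=C\oplus Cy.
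\end{equation}
In particular, $\ker D=A\cap K[P]=C$.

\begin{lem}\label{lem:Nh}
The group $N_h$ consists of the automorphisms given by
\begin{equation}\label{eq:Nh}
\varphi|_R=\gamma,\qquad\varphi(P)=c^2P+hg,\qquad\varphi(y)=cy+hf,
\end{equation}
where $\gamma\in\Gamma_h$, $c\in\CC^*$, $g\in R$ and $f\in C$ are
arbitrary. The group $B_h$ is connected and solvable, and
$N_h=B_h\rtimes\Gamma_h$.
\end{lem}

\begin{proof}
Formulas \eqref{eq:Nh} define a group of automorphisms of $K[P,y]$. If
$\gamma(h)=\chi h$, then
\[\varphi(x)=\frac{\varphi(P)-\varphi(y)^2}{\chi h}
=\chi^{-1}\bigl(c^2x+g-2cfy-hf^2\bigr)\in A.\]
Hence this group preserves $A$ and lies in $N_h$.

Conversely, let $\varphi\in N_h$. Then $\varphi(P)=aP+b$ with $a\in\CC^*$
and $b\in R$. The extension of $\varphi$ to $K[P][y]$ preserves $K[P]$, so
$\varphi(y)=cy+q(P)$ with $c\in K^*$ and $q(P)\in K[P]$. By
\eqref{eq:int}, $c\in R$ and $q(P)\in C$. The same holds for
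$\varphi^{-1}$, whence $c\in\CC^*$.

Let $J$ denote the Jacobian determinant with respect to $x,y$. Applying
$\varphi$ to $P=hx+y^2$, we get
\[\varphi(h)\,J(\varphi(x),\varphi(y))=J(\varphi(P),\varphi(y))
=ac\,J(P,y)=ach.\]
Since $R[\varphi(x),\varphi(y)]=A$, the factor $J(\varphi(x),\varphi(y))$
is a nonzero constant. Thus $\varphi|_R\in\Gamma_h$, and $h$ divides
$\varphi(P)-\varphi(y)^2$. In other words,
\[ay^2+b-\bigl(cy+q(y^2)\bigr)^2=0\quad\text{in}\quad(R/hR)[x,y].\]
The terms of odd degree in $y$ show that $q(P)\in hC$. The remaining ones
then give $a=c^2$ and $b\in hR$. This proves \eqref{eq:Nh}.

The automorphisms with $c=1$ and $f=g=0$ form a complement to $B_h$ in
$N_h$, isomorphic to $\Gamma_h$. The group $B_h$ is triangular over $K$ in
the coordinates $P,y$, so it is solvable. It is generated by the
automorphisms
\[\exp(fD)\ \ (f\in C),\qquad\exp(g\,\partial_x)\ \ (g\in R),\qquad
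(x,y)\mapsto(c^2x,cy)\ \ (c\in\CC^*),\]
so it is connected.
\end{proof}

\subsection{Maximality and the normalizer}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $H\supset B_h$ be connected and solvable. By
Proposition~\ref{prop:replicas}, $H$ preserves $C$. The image of $H$ in
$\Aut(C)$ is connected and solvable. It contains the restrictions
$\exp(gh\,\partial_P)$ of the automorphisms $\exp(g\,\partial_x)$, where
$g$ runs over $R=\ker(h\,\partial_P)$. Proposition~\ref{prop:replicas},
applied now to $C$ and $h\,\partial_P$, shows that $H$ preserves $R$. So
$H\subset N_h$. The image of $H$ in $\Gamma_h$ is connected and at most
countable, hence trivial, see Remarks~\ref{rem:conn}. Thus $H=B_h$, and
$B_h$ is a Borel subgroup.

By Lemma~\ref{lem:Nh}, it remains to prove that $N(B_h)\subset N_h$. In
the notation of \eqref{eq:Nh}, we have $c=1$ on the derived subgroup
$B_h'$, and in addition $g=0$ on $B_h''$. So
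$B_h''\subset\{\exp(fD)\mid f\in C\}$. The torus $(x,y)\mapsto(c^2x,cy)$
acts on $\partial_x$ and on $PD$ by nontrivial characters. Hence the
one-parameter subgroups generated by these derivations lie in $B_h'$. They
do not commute, since $[\partial_x,PD]=hD$. Therefore $B_h''\neq1$, and
the ring of invariants of $B_h''$ is $C$. Since $\exp(\partial_x)$ sends
$P$ to $P+h$, the ring of invariants of $B_h$ is $R$. Both rings are
stable under $N(B_h)$, as required.
\end{proof}

\section{Groups arising as $N(B)/B$}\label{sec:examples}

\subsection{Finite groups}
Every $\gamma\in\Gamma_h$ permutes the irreducible factors of $h$ up to
scalars, and it respects their multiplicities.

\begin{lem}\label{lem:mult} $\,$
\begin{enumerate}
\item[$(a)$] Let $u$ and $u-\lambda$, where $\lambda\in\CC^*$, be
irreducible factors of $h$. Suppose that each of them is the only factor
of its multiplicity. Then $\Gamma_h$ fixes $u$.
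\item[$(b)$] Let $\Gamma_h$ be at most countable, let $e>\deg h$, and put
$h'=h\,t^e(t-1)^{e+1}\in R[t]$. Then $\Gamma_{h'}\simeq\Gamma_h$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\gamma(u)=\alpha u$ and $\alpha u-\lambda=\beta(u-\lambda)$
with $\alpha,\beta\in\CC^*$. Hence $\alpha=\beta=1$.

(b) By (a), any $\gamma\in\Gamma_{h'}$ fixes $t$, and so
$\gamma(h)\in\CC^*h$. Specializing $t$ gives a family $\A^1\to\Gamma_h$,
which is constant by Remark~\ref{rem:conn}.3. Conversely, every element of
$\Gamma_h$ extends to $R[t]$ by fixing $t$.
\end{proof}

\begin{prop}\label{prop:finite}
Every finite group is isomorphic to some $\Gamma_h$. For a cyclic group
one can take $m=1$.
\end{prop}

\begin{proof}
For $d\ge2$, an affine map of the line permuting the $d$th roots of unity
fixes their barycenter $0$. So $\Gamma_{z^d-1}\simeq\ZZ/d\ZZ$. The group
$\Gamma_{z(z-1)^2}$ is trivial.

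By Frucht's theorem \cite{Fru39}, any finite group $G$ is the automorphism
group of a finite simple graph, say with vertices $1,\ldots,m$. Put
\[h=\prod_{i=1}^mz_i^2(z_i-1)^3\prod_{\{i,j\}\text{ an edge},\ i<j}(z_i-z_j).\]
If $\gamma\in\Gamma_h$, then the factors of multiplicity $2$ show that
$\gamma(z_i)=\alpha_iz_{\pi(i)}$ for a permutation $\pi$. Those of
multiplicity $3$ force $\alpha_i=1$, and those of multiplicity $1$ force
$\pi\in G$. Clearly $G\subset\Gamma_h$, so $\Gamma_h\simeq G$.
\end{proof}

\subsection{The Markov polynomial}
Let
\[\kappa=z_1^2+z_2^2+z_3^2-z_1z_2z_3,\qquad
\Gamma=\{\gamma\in\Aut(\A^3)\mid\kappa\circ\gamma=\kappa\}.\]
For $\{i,j,k\}=\{1,2,3\}$, let $s_i\in\Gamma$ be the involution which
replaces $z_i$ by $z_jz_k-z_i$ and keeps $z_j$ and $z_k$. The next result
is classical, see \cite{Hor75} and \cite{Gol03}.

\begin{thm}\label{thm:Markov}
The group $\Gamma$ is generated by $s_1,s_2,s_3$, the permutations of the
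coordinates, and the changes of two signs. It is isomorphic to
$(\ZZ/2\ZZ)^2\rtimes\PGL(2,\ZZ)$. In particular, it is finitely generated
and virtually free.
\end{thm}

Let us recall why complex coefficients give no further automorphisms. Let
$(F_1,F_2,F_3)\in\Gamma$ have degrees $d_1\le d_2\le d_3$ with $d_3>1$. In
the identity $\kappa(F_1,F_2,F_3)=\kappa$, the leading form of $F_1F_2F_3$
must cancel. So $d_3\ge d_1+d_2>d_2$. Then
$F_3(F_1F_2-F_3)=F_1^2+F_2^2-\kappa$ has degree less than $2d_3$, and
composing with $s_3$ lowers $d_3$. This reduces us to affine maps, for
which it suffices to compare the cubic and the quadratic terms.

Each polynomial $\kappa-\lambda$, $\lambda\in\CC$, is irreducible. Indeed,
its discriminant with respect to $z_3$ is
$(z_2^2-4)z_1^2-4(z_2^2-\lambda)$, which is not a square.
Lemma~\ref{lem:mult}(a) now gives the following.

\begin{cor}\label{cor:Markov}
For $h=\kappa(\kappa-2)^2$ we have $\Gamma_h=\Gamma$.
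\end{cor}

\subsection{An infinitely generated example}
Cutting out an infinitely generated group by conditions on a tangent space
is the method of Lesieutre \cite{Les18} and of Dinh and Oguiso
\cite{DO19}. We impose such a condition through an affine modification
whose total space is again an affine space.

Let $p=(1,0,0)$, let $\Gamma(p)$ be its stabilizer in $\Gamma$, and let
$\Lambda$ be the kernel of the action of $\Gamma(p)$ on $T_p^*\A^3$.

\begin{lem}\label{lem:Lambda}
The group $\Lambda$ is not finitely generated.
\end{lem}

\begin{proof}
The generators of $\Gamma$ permute the six points $(\pm1,0,0)$,
$(0,\pm1,0)$, $(0,0,\pm1)$. So $\Gamma(p)$ has finite index in $\Gamma$,
and it is finitely generated and virtually free.

The map $s_2s_3$ fixes $z_1$ and acts on $(z_2,z_3)$ by a matrix with
determinant $1$ and trace $z_1^2-2$. This matrix has order $3$ for
$z_1=1$, and infinite order for $z_1=3$. Thus $(s_2s_3)^3$ is an element
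of infinite order in $\Lambda$.

The maps $s_2$ and $s_1s_2s_1$ fix $p$ and $z_3$. On $T_p^*\A^3$ they send
$dz_2$ to $dz_3-dz_2$ and to $-dz_3-dz_2$, respectively. Their product
acts on the span of $dz_2$ and $dz_3$ by a nontrivial unipotent map. Hence
$\Lambda$ has infinite index in $\Gamma(p)$.

A nontrivial finitely generated normal subgroup of a free group has finite
index, see \cite[Section~I.3]{LS77}. Applying this to the intersection of
$\Lambda$ with a free subgroup of finite index in $\Gamma(p)$, we obtain
the assertion.
\end{proof}

\begin{prop}\label{prop:infgen}
There is a polynomial $h$ in four variables with $\Gamma_h\simeq\Lambda$.
\end{prop}

\begin{proof}
The group $\Gamma(p)$ fixes the covector $d\kappa(p)=2\,dz_1$. So an
element outside $\Lambda$ does not act on $T_p^*\A^3$ by a scalar. Since
$\Gamma(p)$ is countable, we can choose affine coordinates $w_1,w_2,w_3$
centered at $p$ such that the stabilizer of the line $\CC\,dw_3$ in
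$\Gamma(p)$ is exactly $\Lambda$. Consider the polynomial ring
\[R=\CC\bigl[t,\,w_1/t,\,w_2/t,\,w_3/t^2\bigr]
\subset R[1/t]=\CC[t^{\pm1}][z_1,z_2,z_3]\]
and its element
\[h=\kappa\,(\kappa-2)^2\,t^3\,(t-1)^4.\]
We have $\kappa\equiv\kappa(p)=1$ modulo $tR$. Thus $\kappa$ and
$\kappa-2$ are not divisible by $t$. Being irreducible in $R[1/t]$, they
are irreducible in $R$. By Lemma~\ref{lem:mult}(a), any
$\gamma\in\Gamma_h$ fixes $t$ and $\kappa$. It therefore defines a family
$\A^1\setminus\{0\}\to\Gamma$, which must be constant. So $\Gamma_h$ is
the group of those $\gamma\in\Gamma$ whose $\CC[t^{\pm1}]$-linear
extension maps $R$ onto itself.

A polynomial $F\in\CC[w_1,w_2,w_3]$ lies in $tR$ if and only if $F(p)=0$.
It lies in $t^2R$ if and only if, in addition, $dF(p)\in\CC\,dw_3$. Hence
$\gamma(R)\subset R$ if and only if $\gamma$ fixes $p$ and the line
$\CC\,dw_3$, that is, $\gamma\in\Lambda$. Since $\Lambda$ is a group, we
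get $\Gamma_h\simeq\Lambda$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Theorem~\ref{thm:E} to the polynomials of
Proposition~\ref{prop:finite}, Corollary~\ref{cor:Markov} and
Proposition~\ref{prop:infgen}. They involve $m=1$, $3$ and $4$ variables
in cases (a), (c) and (d), respectively. By Lemma~\ref{lem:mult}(b), the
number of variables can be increased at will.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conditions (i) and (ii) are equivalent by Lemma~\ref{lem:over}(c). They
fail for $n\ge3$ by Theorem~\ref{thm:C}(a). For $n\le2$, every Borel
subgroup is conjugate to the triangular group, which satisfies (M), see
\cite{BEE16} and \cite[Proposition~3.4]{FP18}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Take $B$ as in Theorem~\ref{thm:C}(c). Every maximal solvable subgroup of
$W(B)$ contains the normal subgroup $(\ZZ/2\ZZ)^2$. By
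Lemma~\ref{lem:over}, it suffices to find infinitely many conjugacy
classes of maximal solvable subgroups in $\PGL(2,\ZZ)$.

For a prime $\ell$, let $S_\ell\subset\PGL(2,\ZZ)$ be the stabilizer of
the pair $\{\pm\sqrt\ell\}\subset\mathbb{P}^1$. It is solvable. By Pell's
equation, it contains an element $g$ of infinite order with fixed points
$\pm\sqrt\ell$. A solvable subgroup of the virtually free group
$\PGL(2,\ZZ)$ is virtually cyclic. If it contains $g$, it therefore
normalizes $\langle g^k\rangle$ for some $k\ge1$, and so it lies in
$S_\ell$. Thus $S_\ell$ is maximal solvable. Its conjugacy class
determines the field $\QQ(\sqrt\ell)$, which is generated by the fixed
points of its elements of infinite order.
\end{proof}

\section{Borel subgroups of $\Aut(\A^3)$}\label{sec:three}

\subsection{Generalities}
In this section $A=\CC[x_1,x_2,x_3]$. We rely on three known results.

\begin{thm}[{\cite[Theorem~B and Section~1]{CDR26}, see also \cite{Per23}}]
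\label{thm:CDR}
Let $B$ be a Borel subgroup of $\Aut(A)$. Its unipotent elements form a
maximal nested unipotent subgroup $B_u$. There are commuting locally
nilpotent derivations $D_1,\ldots,D_r$, linearly independent over $A$,
such that the Lie algebra of $B_u$ is
\[\Bigl\{\delta\in\Der(A)\ \Big|\ a\delta\in\sum_{i=1}^rA_iD_i
\text{ for some }a\in A_1\setminus\{0\}\Bigr\},
\quad\text{where}\quad A_i=\bigcap_{j\ge i}\ker D_j.\]
The sequence $A_1\subset\ldots\subset A_r$ depends only on this Lie algebra.
\end{thm}

Here $r\ge1$, because $\Aut(A)$ has nontrivial unipotent algebraic
subgroups. All we need is the following consequence: \emph{the group
$N(B)$ preserves the kernel $A_r$ of a nonzero locally nilpotent
derivation.}

\begin{thm}[{\cite{Miy85}; \cite{Bon02}, \cite{DK09}}]\label{thm:plinth}
Let $D\ne0$ be a locally nilpotent derivation of $A$. Then $C=\ker D$ is a
polynomial ring in two variables, and the ideal $C\cap D(A)$ of $C$ is
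principal.
\end{thm}

\begin{thm}[{\cite[Theorem~1]{BS15}}]\label{thm:BS}
Let $\Delta\subset\A^2$ be a closed curve, possibly reducible, and let
$\Aut(\A^2,\Delta)$ be its stabilizer. In suitable coordinates $u,v$, one
of the following holds:
\begin{enumerate}
\item[$(i)$] $\Delta$ is defined by a polynomial in $u$, and every element
of $\Aut(\A^2,\Delta)$ has the form
$(u,v)\mapsto(\alpha u+\beta,\ \mu v+F(u))$;
\item[$(ii)$] $\Aut(\A^2,\Delta)$ is an algebraic group consisting either
of affine automorphisms or of triangular automorphisms of bounded degree.
\end{enumerate}
\end{thm}

\begin{nota}
Fix $D$ and $C=\CC[u,v]$ as in Theorem~\ref{thm:plinth}. Dividing by a
common factor, we may assume that $D(x_1),D(x_2),D(x_3)$ are coprime. This
changes neither the kernel nor the local nilpotency, and $D$ is then
determined by $C$ up to a scalar. Let $s=D(y)$ generate $C\cap D(A)$, so
that $A[1/s]=C[1/s][y]$ and $D=s\,\partial_y$. Consider the closed subgroup
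\[G=\{\varphi\in\Aut(A)\mid\varphi(C)=C\}.\]
For $\varphi\in G$ we have $\varphi D\varphi^{-1}\in\CC^*D$. Hence
$\varphi(s)\in\CC^*s$ and $D(\varphi(y))\in\CC^*s$, so that
\begin{equation}\label{eq:y}
\varphi(y)=c_\varphi(y+q_\varphi)\qquad\text{with}\quad
c_\varphi\in\CC^*,\quad q_\varphi\in C.
\end{equation}
In particular, the kernel of the restriction $G\to\Aut(C)$ is solvable.
\end{nota}

The centralizer of an additive group action on $\A^3$ was studied through its action on
the curve $\{s=0\}$ by Stampfli \cite{Sta15}. We follow the same route for
$G$. To control the number of its components, we need a uniform degree
bound.

\subsection{A bound for lifts}
The element $q_\varphi$ is determined modulo $s$ by $\varphi|_C$ and
$c_\varphi$, and this uniqueness persists under flat base change. We turn
it into a bound by the ultrapower method of van den Dries and Schmidt
\cite{DS84}.

\begin{prop}\label{prop:bound}
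For every $d$ there exists $d'$ with the following property. If
$\varphi\in G$ and $\deg(\varphi|_C)\le d$, then $q_\varphi$ is congruent
modulo $sC$ to a polynomial in $u,v$ of degree at most $d'$.
\end{prop}

\begin{proof}
For a flat $C$-algebra $C'$, put
\[A(C')=A\otimes_CC'\subset C'[1/s][y].\]
For $q\in C'$, let $\tau_q$ be the $C'$-automorphism $y\mapsto y+q$ of
$C'[1/s][y]$.

\medskip

\noindent{\bf Claim.} \emph{If $\tau_q$ preserves $A(C')$, then $q\in sC'$.}

\medskip

\noindent\emph{Proof of the claim.}
The operator $\tau_q-\id$ is locally nilpotent and preserves $A(C')$.
Hence $\log\tau_q=q\,\partial_y$ preserves $A(C')$ as well, and
$qD(x_j)\in sA(C')$ for $j=1,2,3$. The $D(x_j)$ are coprime and
$sA\cap C=sC$. So the map of $C$-modules
\[C/sC\longrightarrow(A/sA)^3,\qquad a\longmapsto\bigl(aD(x_j)\bigr)_j,\]
is injective. It remains injective after tensoring with $C'$, and the
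claim follows. \qed

\medskip

Suppose that the proposition fails for some $d$. Choose $\varphi_i\in G$
with $\deg(\varphi_i|_C)\le d$ such that the least degree of an element of
$q_i+sC$ tends to infinity, where $q_i=q_{\varphi_i}$. By \eqref{eq:y}, we
have $\varphi_i=\tau_{q_i}\circ\sigma_i$ on $C[1/s][y]$, where $\sigma_i$
agrees with $\varphi_i$ on $C$ and multiplies $y$ by $c_{\varphi_i}$.

Fix a non-principal ultrafilter on the set of indices. Let $k$ and $C_1$
be the ultrapowers of $\CC$ and of $C$, respectively, and put
$C_0=k[u,v]\subset C_1$. The extension $C_0\subset C_1$ is faithfully flat
by \cite[Section~1]{DS84}. The automorphisms $\varphi_i|_C$ and their
inverses have bounded degree, and they multiply $s$ by constants. So the
$\sigma_i$ define an automorphism $\sigma$ of $C_0[1/s][y]$ preserving
$C_0$. Put $A'=\sigma(A(C_0))$ and $q=(q_i)\in C_1$. We assert that
\begin{equation}\label{eq:ultra}
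\tau_q\bigl(A'\otimes_{C_0}C_1\bigr)=A(C_1).
\end{equation}

Indeed, let $A_{\le e}$ be the $C$-module of elements of $A$ of degree at
most $e$ in $y$. It is finitely generated, because $D^j$ embeds
$A_{\le j}/A_{\le j-1}$ into $C$ for each $j$. Let $a_1,\ldots,a_l$ be
generators. Since $\varphi_i(A_{\le e})=A_{\le e}$, the elements
$\tau_{q_i}\sigma_i(a_j)$, $1\le j\le l$, generate $A_{\le e}$ too. All
these elements have degree at most $e$ in $y$, and a fixed power of $s$ is
a common denominator for them. Passing to the ultrapower, we see that the
$\tau_q\sigma(a_j)$ and the $a_j$ generate the same $C_1$-submodule of
$C_1[1/s][y]$. Taking the union over $e$ gives \eqref{eq:ultra}.

Now extend scalars in \eqref{eq:ultra} along the two flat maps from $C_1$
to $C_2=C_1\otimes_{C_0}C_1$. Both $\tau_{q\otimes1}$ and
$\tau_{1\otimes q}$ carry $A'\otimes_{C_0}C_2$ onto $A(C_2)$. Thus the
translation by $q\otimes1-1\otimes q$ preserves $A(C_2)$. By the claim,
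\[q\otimes1-1\otimes q\in sC_2.\]
Faithfully flat descent for $C_0/sC_0\to C_1/sC_1$ now yields
$q\in C_0+sC_1$. This means that, for infinitely many $i$, the class
$q_i+sC$ contains a polynomial whose degree is bounded independently of
$i$. This contradicts the choice of the $\varphi_i$.
\end{proof}

\begin{cor}\label{cor:cosets}
For every $d$, the set $\{\varphi\in G\mid\deg(\varphi|_C)\le d\}$ meets
only finitely many cosets of $G^0$.
\end{cor}

\begin{proof}
Composing $\varphi$ on the left with $\exp(fD)\in G^0$, where $f\in C$,
keeps $\varphi|_C$ and adds $sf$ to $q_\varphi$. So we may assume that
$\deg q_\varphi\le d'$. Write $s^Nx_j=F_j(u,v,y)$ with fixed polynomials
$F_j$. Then
\[\varphi(s)^N\varphi(x_j)
=F_j\bigl(\varphi(u),\varphi(v),c_\varphi(y+q_\varphi)\bigr).\]
The right-hand side has bounded degree in $x_1,x_2,x_3$. Hence
$\deg\varphi\le d''$, where $d''$ does not depend on $\varphi$. Since $G$
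is closed, its elements of degree at most $d''$ form an algebraic variety.
Each of its finitely many irreducible components lies in a single coset of
$G^0$.
\end{proof}

\subsection{Finiteness of $N(B)/B$}

\begin{prop}\label{prop:G}
If $s$ is non-constant, then $G^0$ is solvable and has finite index in $G$.
\end{prop}

\begin{proof}
The image of $G$ in $\Aut(C)$ preserves the curve $\Delta=\{s=0\}$. Choose
$u,v$ as in Theorem~\ref{thm:BS}.

In case (ii), the degrees of the restrictions $\varphi|_C$ are bounded. So
$G/G^0$ is finite by Corollary~\ref{cor:cosets}. A non-solvable connected
algebraic group of affine transformations of $\A^2$ contains a conjugate
of $\SL(2,\CC)$, which preserves no curve. Therefore
$\Aut(\A^2,\Delta)^0$ is solvable. It contains the image of $G^0$, and the
kernel of $G\to\Aut(C)$ is solvable. Hence $G^0$ is solvable.

In case (i), the image of $G$ is triangular, so $G$ itself is solvable.
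Moreover, $s\in\CC[u]$. Consider the derivation $\partial_v$ of
$A[1/s]=\CC[u,1/s][v,y]$. For large $N$, the locally nilpotent derivation
$E=s^N\partial_v$ maps the $x_j$ into $A$, and so it preserves $A$. For
$f\in\CC[u]$, the automorphism $\exp(fE)$ lies in $G^0$ and acts on $C$ by
$(u,v)\mapsto(u,v+s^Nf)$. Composing with these automorphisms, we can
reduce the polynomial $F$ of Theorem~\ref{thm:BS}(i) modulo $s^N$. Thus
every coset of $G^0$ contains some $\varphi$ with
$\deg(\varphi|_C)\le N\deg s$, and Corollary~\ref{cor:cosets} applies
again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:CDR}, we can choose $D$ so that
$B\subset N(B)\subset G$.

Suppose that $s$ is non-constant. Then $B\subset G^0$, and $G^0$ is
connected and solvable by Proposition~\ref{prop:G}. So $B=G^0$ and
$N(B)=G$. The group $W(B)=G/G^0$ is finite by the same proposition.

Suppose that $s$ is constant. Then $A=C[y]$ and $G=L\rtimes\Aut(C)$, where
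$L$ is the connected solvable group of all $C$-automorphisms of $C[y]$.
The group $LB$ is connected and solvable, so $L\subset B$. It follows that
$B=L\rtimes B_2$ for a Borel subgroup $B_2$ of $\Aut(C)\simeq\Aut(\A^2)$.
The latter is its own normalizer by the case $n=2$ of
Theorem~\ref{thm:A}. Hence $N(B)=B$.
\end{proof}

Our results leave two questions open.

\begin{prob}
Is $W(B)$ finite for every Borel subgroup $B$ of $\Aut(\A^4)$? Which
non-cyclic finite groups, if any, occur as $W(B)$ for $\Aut(\A^3)$?
\end{prob}

\end{document}
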